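\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Two-forms and positive isotropic curvature]{Two-forms and surface groups on complete manifolds of positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sig}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{abstract}
The Bochner method for two-forms on manifolds of positive isotropic curvature has been confined to even dimensions. We remove this restriction. On any manifold of dimension $n\geq 4$ with isotropic curvature at least $\sigma\geq 0$, the Hodge Laplacian on two-forms is at least $(n-3)\sigma/2$. As an application, the fundamental group of a complete manifold of dimension $4$, $5$ or $6$ with uniformly positive isotropic curvature contains no surface group, and in particular no $\Z\oplus\Z$. No bound on the geometry is assumed.
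\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper concerns the Hodge Laplacian and the fundamental group of manifolds of positive isotropic curvature (PIC), compact or not. Our main result is that PIC forces a spectral gap on two-forms in odd dimensions as well as in even ones:

\begin{thm}\label{thm:gap}
Let $M$ be a Riemannian manifold of dimension $n\geq 4$ with isotropic curvature at least $\sigma$, where $\sigma\geq 0$ is a continuous function. Then every smooth compactly supported two-form $\alpha$ satisfies
\[
\int_M |d\alpha|^2+|\delta\alpha|^2\;\geq\;\frac{n-3}{2}\int_M\sigma|\alpha|^2 .
\]
\end{thm}

We use this inequality to exclude surface groups on complete manifolds of low dimension:

\begin{thm}\label{thm:group}
Let $M$ be a complete Riemannian manifold of dimension $4\leq n\leq 6$ with uniformly positive isotropic curvature. Then the cup product of any two classes in $H^1(M;\R)$ is zero. No subgroup of $\pi_1(M)$ is isomorphic to the fundamental group of a closed orientable surface of genus $g\geq1$.
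\end{thm}

For even $n$, Theorem \ref{thm:gap} is known with a better constant. Micallef and Wang \cite{M-W} and Seaman \cite{S} showed that the curvature term in the Bochner formula is then positive at each point. Chow and Zhu \cite{C-Z} made this quantitative. Chow and Wang \cite{C-W} found the sharp bound $(n-1)\sigma/2$ on compact even-dimensional manifolds. The round sphere attains that value in every dimension, so our bound is within $\sigma$ of the best possible one. For odd $n$ we know of no earlier bound. The vanishing of $b_2$ for compact PIC manifolds of odd dimension follows from the recent classification of Brendle and Tsiamis \cite{B-T}, which uses Ricci flow with surgery. Theorem \ref{thm:gap} gives a short proof of this vanishing that needs only the Bochner formula.

For compact manifolds of dimension $n\geq5$, Fraser \cite{F} excluded $\Z\oplus\Z$, and Fraser and Wolfson \cite{F-W} excluded the surface groups of higher genus. Both proofs use stable minimal surfaces, as does the recent work of Li and Wang \cite{L-W}. The conjecture that $\pi_1(M)$ is virtually free (\cite{G1}, \cite{F-W}) is now a consequence of \cite{B-T}.

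Much less is known for complete manifolds. Under a bounded geometry assumption, Huang \cite{H1}, \cite{H2} obtained decompositions into connected sums in certain dimensions. Without some such assumption there is no decomposition of this kind. Indeed, the metrics of \cite[Section 3]{C-W} converge to the complete metric
\begin{equation}\label{eq:example}
\frac{1}{6(1+r^2)}\big(dr^2+\sinh^2r\,d\theta^2+g_{S^{n-2}}\big)
\end{equation}
on $\R^2\times S^{n-2}$, whose isotropic curvature is at least $4$. In this example the spheres shrink to zero at infinity, so an area-minimizing sequence need not converge. Theorem \ref{thm:group} allows such behavior.

Theorem \ref{thm:gap} has two further consequences. The first needs no uniform lower bound, and the second is specific to an odd dimension.

\begin{thm}\label{thm:cons}
Let $M$ be a complete Riemannian manifold of dimension $n\geq4$ with PIC.
\begin{enumerate}
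\item[(i)] Every smooth closed square-integrable two-form on $M$ is exact. Hence $H_2(M\setminus K;\R)\to H_2(M;\R)$ is onto for every compact set $K$.
\item[(ii)] Suppose that $n=5$, that $M$ is oriented, and that the isotropic curvature is uniformly positive. Then every closed oriented hypersurface embedded in $M$ has signature zero.
\end{enumerate}
\end{thm}

For example, $\C P^2\times\R$ has no complete metric of uniformly positive isotropic curvature, although its product metric has nonnegative isotropic curvature and constant positive scalar curvature.

The natural conjecture for complete manifolds with uniformly positive isotropic curvature is that every finitely generated subgroup of the fundamental group is virtually free. We do not prove this, and we do not know whether Theorem \ref{thm:group} holds for $n\geq7$.

\bigskip

We fix our conventions. The curvature tensor is normalized so that $K_{ij}=R_{ijij}$ is the sectional curvature of the plane of two orthonormal vectors $e_i,e_j$. The metric $(\cdot,\cdot)$ and the tensor $R$ are extended to complex vectors by linearity. A complex two-plane is \emph{isotropic} if $(\cdot,\cdot)$ vanishes on it. Each isotropic plane has a basis $z=e_1+ie_2$, $w=e_3+ie_4$ with $e_1,\dots,e_4$ orthonormal, and
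\begin{equation}\label{eq:iso}
R(z,w,\bar z,\bar w)=K_{13}+K_{14}+K_{23}+K_{24}-2R_{1234}.
\end{equation}

\begin{defn}
$M$ has \emph{isotropic curvature at least $\sigma$} if \eqref{eq:iso} is at least $\sigma$ for every orthonormal four-frame. It has \emph{PIC} \cite{M-M} if $\sigma$ can be taken to be a positive function, and \emph{uniformly positive isotropic curvature} if $\sigma$ can be taken to be a positive constant.
\end{defn}

The unit sphere has isotropic curvature $4$. Manifolds are connected and have no boundary unless we say otherwise.

The difficulty in odd dimensions is that a two-form $\alpha$ has a kernel. The Ricci curvature in the direction of the kernel enters the Bochner formula, and PIC gives it no sign. We do not try to estimate this term pointwise. Instead we build from $\alpha$ a vector field $X$, which lies in the kernel and whose length is the smallest of the remaining singular values. The curvature term of $\alpha$ dominates $\Ric(X,X)$, and $|\n\alpha|$ dominates $|\n X|$. Thus the whole Bochner integrand of $\alpha$ dominates that of $X$, whose integral is nonnegative.

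Theorem \ref{thm:gap} shows that a surface group has to be carried by the ends of the corresponding covering space. To rule this out we use the $\mu$-bubbles of Gromov \cite{G2} and the weighted slicings of Schoen and Yau \cite{S-Y}. The slicing computation follows Brendle, Hirsch and Johne \cite{B-H-J}, with a change of weights in dimension six.

\section{Proof of the inequality}

For a two-form put $|\alpha|^2=\sum_{i<j}\alpha_{ij}^2$. The Bochner formulas for a compactly supported two-form $\alpha$, and for a compactly supported vector field $X$ regarded as a one-form, are
\begin{align}
\int_M|d\alpha|^2+|\delta\alpha|^2&=\int_M|\n\alpha|^2+\B(\alpha),\label{eq:b2}\\
\int_M|dX|^2+|\delta X|^2&=\int_M|\n X|^2+\Ric(X,X),\label{eq:b1}
\end{align}
where
\[
\B(\alpha)=\sum_{i,j,k}\Ric_{ij}\alpha_{ik}\alpha_{jk}-\frac12\sum_{i,j,k,l}R_{ijkl}\alpha_{ij}\alpha_{kl}.
\]
By approximation, \eqref{eq:b1} holds when $X$ is only Lipschitz.

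Let $V$ be an oriented Euclidean space of dimension $n=2m+1\geq5$. Each $\alpha\in\Lambda^2V^*$ can be written in a positively oriented orthonormal basis as
\begin{equation}\label{eq:normal}
\alpha=\sum_{a=1}^m\lambda_a\,e^{2a-1}\wedge e^{2a},\qquad \lambda_1\geq\dots\geq\lambda_m\geq0 .
\end{equation}
We define
\[
\Phi(\alpha)=\lambda_m e_n .
\]
If $\lambda_m>0$, then $e_n$ is determined by $*(\alpha^m)=m!\,\lambda_1\cdots\lambda_m\,e^n$. So $\Phi:\Lambda^2V^*\to V$ is well defined, continuous and $SO(n)$-equivariant.

\begin{lem}\label{lem:lip}
$|\Phi(\alpha)-\Phi(\beta)|\leq|\alpha-\beta|$ for all $\alpha,\beta\in\Lambda^2V^*$.
\end{lem}

\begin{proof}
Let $U$ be the set of forms with $\lambda_1>\dots>\lambda_m>0$. These are the forms whose characteristic polynomial has simple roots. So the complement of $U$ is a proper algebraic subset, and $\Phi$ is smooth on $U$.

Let $\alpha(t)$ be a curve in $U$, and let a dot denote the derivative in $t$. First order perturbation of a simple eigenvalue gives $\dot\lambda_m=\dot\alpha(e_{2m-1},e_{2m})$. Differentiating $\iota_{e_n}\alpha=0$ gives $\iota_{\dot e_n}\alpha=-\iota_{e_n}\dot\alpha$. Since $\dot e_n$ is orthogonal to $e_n$, it follows from \eqref{eq:normal} that
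\[
\lambda_m|\dot e_n|\leq|\iota_{\dot e_n}\alpha|=|\iota_{e_n}\dot\alpha| .
\]
Therefore
\[
|\dot\Phi|^2=\dot\lambda_m^2+\lambda_m^2|\dot e_n|^2\leq\dot\alpha(e_{2m-1},e_{2m})^2+\sum_{k<n}\dot\alpha(e_k,e_n)^2\leq|\dot\alpha|^2 .
\]
A segment with one endpoint in $U$ lies in $U$ except for finitely many points. Integrating along it proves the lemma for $\alpha\in U$. The general case follows because $U$ is dense.
\end{proof}

\begin{lem}\label{lem:alg}
Let $R$ be an algebraic curvature tensor on $V$ with isotropic curvature at least $\sigma\geq0$, and let $X=\Phi(\alpha)$. Then
\[
\B(\alpha)\geq\Ric(X,X)+\frac{n-3}{2}\,\sigma|\alpha|^2 .
\]
\end{lem}

\begin{proof}
Suppose first that $\sigma=0$. Use the basis \eqref{eq:normal}. Put $z_a=e_{2a-1}+ie_{2a}$ and, for $a\neq b$,
\[
x_{ab}=R(z_a,z_b,\bar z_a,\bar z_b),\qquad y_{ab}=R(z_a,\bar z_b,\bar z_a,z_b),\qquad k_a=R(z_a,e_n,\bar z_a,e_n).
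\]
The numbers $x_{ab}$ and $y_{ab}$ are isotropic curvatures, so they are nonnegative. Also $k_a=K_{2a-1,n}+K_{2a,n}$, and so $\Ric(e_n,e_n)=\sum_ak_a$. By \eqref{eq:iso}, $\frac12(x_{ab}+y_{ab})$ is the sum of the four sectional curvatures $K_{ij}$ with $i\in\{2a-1,2a\}$ and $j\in\{2b-1,2b\}$. Moreover $y_{ab}-x_{ab}=4R_{2a-1,2a,2b-1,2b}$. Substituting \eqref{eq:normal} in the definition of $\B$ therefore gives
\begin{equation}\label{eq:expand}
\B(\alpha)=\frac12\sum_{a<b}P_{ab}+\sum_a\lambda_a^2k_a,\qquad P_{ab}=(\lambda_a+\lambda_b)^2x_{ab}+(\lambda_a-\lambda_b)^2y_{ab}\geq0 .
\end{equation}
Hence
\begin{equation}\label{eq:diff}
\B(\alpha)-\Ric(X,X)=\frac12\sum_{a<b}P_{ab}+\sum_{a<m}(\lambda_a^2-\lambda_m^2)k_a .
\end{equation}

Fix $a<m$. Put $s=\lambda_a+\lambda_m$ and $t=\lambda_a-\lambda_m$, which are both nonnegative, and let
\[
v_\theta=s\,z_m+2i\sqrt{st}\,e^{i\theta}e_n+t\,e^{2i\theta}\bar z_m .
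\]
Since $(z_m,\bar z_m)=2$, we have $(v_\theta,v_\theta)=0$. Also $(v_\theta,z_a)=0$. Thus $z_a$ and $v_\theta$ span an isotropic subspace, and $R(z_a,v_\theta,\bar z_a,\bar v_\theta)\geq0$. The three terms of $v_\theta$ have different frequencies, so averaging over $\theta$ leaves
\[
s^2x_{am}+4st\,k_a+t^2y_{am}\geq0 .
\]
This says that $(\lambda_a^2-\lambda_m^2)k_a\geq-\frac14P_{am}$. So the right side of \eqref{eq:diff} is nonnegative.

For general $\sigma$, subtract from $R$ the tensor of constant sectional curvature $\sigma/4$. That tensor has isotropic curvature $\sigma$ and Ricci curvature $(n-1)\sigma/4$, and its Bochner term is $(n-2)\sigma|\alpha|^2/2$. The case already proved gives
\[
\B(\alpha)\geq\Ric(X,X)+\frac{n-2}{2}\,\sigma|\alpha|^2-\frac{n-1}{4}\,\sigma\lambda_m^2 .
\]
Finally, $\lambda_m^2\leq|\alpha|^2/m=2|\alpha|^2/(n-1)$.
\end{proof}

We can now prove Theorem \ref{thm:gap}. If $n$ is even, then \eqref{eq:expand} holds without the terms $k_a$. As in \cite{M-W}, this gives $\B(\alpha)\geq\frac{n-2}{2}\sigma|\alpha|^2$, and the theorem follows from \eqref{eq:b2}.

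Suppose that $n$ is odd. Passing to a double cover, we may assume that $M$ is oriented. Let $X=\Phi(\alpha)$ at each point. By Lemma \ref{lem:lip}, $X$ is a compactly supported Lipschitz vector field. Parallel transport preserves the metric and the orientation, so it commutes with $\Phi$. Applying Lemma \ref{lem:lip} in a parallel frame along a geodesic, we obtain $|\n_vX|\leq|\n_v\alpha|$ for all $v$, at each point where $X$ is differentiable. Thus $|\n X|\leq|\n\alpha|$ almost everywhere. By \eqref{eq:b2}, Lemma \ref{lem:alg} and \eqref{eq:b1},
\begin{align*}
\int_M|d\alpha|^2+|\delta\alpha|^2&\geq\int_M|\n X|^2+\Ric(X,X)+\frac{n-3}{2}\,\sigma|\alpha|^2\\
&=\int_M|dX|^2+|\delta X|^2+\frac{n-3}{2}\,\sigma|\alpha|^2 .
\end{align*}
This proves Theorem \ref{thm:gap}.

\bigskip

We turn to Theorem \ref{thm:cons}. Since $M$ is complete, there are compactly supported functions $0\leq\chi_r\leq1$, equal to $1$ on the ball of radius $r$ about a fixed point, with $|d\chi_r|\leq2/r$.

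\begin{proof}[Proof of Theorem \ref{thm:cons}]
(i) Let $\sigma>0$ be the pointwise minimum of the isotropic curvature. Suppose that $\gamma$ is a closed and coclosed square-integrable two-form. Theorem \ref{thm:gap}, applied to $\chi_r\gamma$, gives
\[
\frac{n-3}{2}\int_M\sigma\chi_r^2|\gamma|^2\leq\int_M|d\chi_r|^2|\gamma|^2\longrightarrow0 .
\]
So $\gamma=0$. By the Kodaira decomposition, a closed square-integrable two-form $\omega$ is then an $L^2$ limit of forms $d\beta_k$ with $\beta_k$ compactly supported. Hence $\int_M\omega\wedge\tau=0$ for every closed compactly supported $(n-2)$-form $\tau$ with values in the orientation bundle. By Poincar\'e duality, $\omega$ is exact.

A class in $H^2(M;\R)$ that vanishes on $M\setminus K$ has a compactly supported representative, so it is zero. Thus $H^2(M;\R)\to H^2(M\setminus K;\R)$ is injective. This is the dual of the assertion about homology.

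(ii) Let $N$ be the hypersurface, which we may take to be connected. If it does not separate $M$, pass to the infinite cyclic cover dual to $N$, where a lift of $N$ does separate. Let $M_+$ and $M_-$ be the closures of the two sides. Let $L_\pm\subset H^2(N;\R)$ consist of the restrictions of smooth closed square-integrable two-forms on $M_\pm$. For two such forms $\gamma,\gamma'$ on the same side, Stokes' theorem gives, for large $r$,
\[
\int_N\gamma\wedge\gamma'=\pm\int_{M_\pm}d\chi_r\wedge\gamma\wedge\gamma'\longrightarrow0 .
\]
So the intersection form vanishes on $L_+$ and on $L_-$.

We claim that $L_++L_-=H^2(N;\R)$. Let $\omega$ be a closed two-form on $N$, pulled back to a collar of $N$ in $M_+$. Let $\rho$ be a function supported in this collar and equal to $1$ near $N$. Then $\tau=d\rho\wedge\omega$, extended by zero, is a closed compactly supported three-form on $M$.

On a complete manifold the Hodge Laplacian $\Delta_H$ is essentially self-adjoint on compactly supported forms. By Theorem \ref{thm:gap} and the Hodge star, it is invertible on square-integrable three-forms. Let $\eta=\Delta_H^{-1}\tau$, which is smooth. For compactly supported forms the norms of $\delta\eta$, $d\delta\eta$ and $\delta d\eta$ are controlled by those of $\eta$ and $\Delta_H\eta$. Hence these three forms are square-integrable. The form $\delta d\eta=\tau-d\delta\eta$ is closed and coclosed, so its Hodge dual vanishes by the proof of (i). Thus $\gamma=\delta\eta$ satisfies $d\gamma=\tau$.

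Now $\gamma$ is closed on $M_-$ and $\rho\omega-\gamma$ is closed on $M_+$. Their restrictions to $N$ add up to $\omega$, which proves the claim. Each of $L_\pm$ has dimension at most $\min(b^+(N),b^-(N))$. Therefore $b^+(N)=b^-(N)$.
\end{proof}

\section{Proof of the theorem on surface groups}

In this section $4\leq n\leq6$ and $\sigma>0$ is a constant. We put
\[
q=n-3,\qquad a=\begin{cases}1&\text{if }n=4,5,\\ 9/8&\text{if }n=6.\end{cases}
\]
The index $j$ runs from $4$ to $n$.

\begin{lem}\label{lem:weights}
\textup{(i)} If the isotropic curvature is at least $\sigma$, then in every orthonormal basis
\[
\mathcal C:=a(K_{12}+K_{13}+K_{23})+\sum_j(aK_{1j}+aK_{2j}+K_{3j})\geq\frac32\sigma .
\]
\textup{(ii)} There is a constant $c=c(n)>0$ such that, for all real $x,y,s$,
\[
a\Big(x^2+y^2+\frac{s^2}{q}\Big)+ax(y+s)+ys\geq c\,(x+y+s)^2 .
\]
\end{lem}

\begin{proof}
(i) Averaging \eqref{eq:iso} over the two signs of the last vector gives
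\begin{equation}\label{eq:cycle}
K_{ik}+K_{il}+K_{pk}+K_{pl}\geq\sigma\qquad\text{for distinct }i,p,k,l .
\end{equation}
Add \eqref{eq:cycle} over the three ways of dividing $\{1,2,3,j\}$ into two pairs. The result is
\[
K_{12}+K_{13}+K_{23}+K_{1j}+K_{2j}+K_{3j}\geq\frac32\sigma .
\]
Multiply by $a/q$ and sum over $j$. With $L_i=\sum_jK_{ij}$, we obtain
\[
\mathcal C\geq\frac32a\sigma+\mu(L_1+L_2)+\mu'L_3,\qquad \mu=a-\frac aq,\quad \mu'=1-\frac aq .
\]
If $q=1$, then $\mu=\mu'=0$. If $q\geq2$, averaging \eqref{eq:cycle} over pairs $k,l\geq4$ shows that $L_i+L_p\geq0$ for distinct $i,p\leq3$. In this case $(\mu,\mu')$ is $(\frac12,\frac12)$ or $(\frac34,\frac58)$. Hence
\[
\mu(L_1+L_2)+\mu'L_3=\Big(\mu-\frac{\mu'}{2}\Big)(L_1+L_2)+\frac{\mu'}2(L_1+L_3)+\frac{\mu'}2(L_2+L_3)\geq0 .
\]

(ii) The left side equals
\[
a\Big(x+\frac{y+s}{2}\Big)^2+\frac{3a}{4}y^2+\Big(1-\frac a2\Big)ys+a\Big(\frac1q-\frac14\Big)s^2 .
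\]
This is positive definite when $(1-\frac a2)^2<3a^2(\frac1q-\frac14)$. For $q=1,2,3$ the condition reads $\frac14<\frac94$, $\frac14<\frac34$ and $\frac{49}{256}<\frac{81}{256}$.
\end{proof}

\begin{thm}\label{thm:exhaust}
Let $M$ be complete, noncompact and oriented, of dimension $4\leq n\leq6$, with isotropic curvature at least $\sigma>0$. Every compact set $K\subset M$ lies in the interior of a smooth compact domain $\Omega$ such that the cup product of any two classes in $H^1(\p\Omega;\R)$ is zero.
\end{thm}

\begin{proof}
Choose a smooth proper function $\rho\geq0$ with $|\n\rho|\leq2$. Choose regular values $t_0<t_1$ such that $K\subset\{\rho<t_0\}$ and such that $\ell=t_1-t_0$ satisfies $2\pi a/\ell<\min(\frac32\sigma,c)$. On $\{t_0<\rho<t_1\}$ let
\[
h=-\tan\Big(\frac{\pi}{\ell}\Big(\rho-\frac{t_0+t_1}{2}\Big)\Big).
\]
Then $|\n h|\leq\frac{2\pi}{\ell}(1+h^2)$, and so
\begin{equation}\label{eq:h}
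a|\n h|<\frac32\sigma+ch^2 .
\end{equation}

We use the existence theorem for $\mu$-bubbles (\cite{G2}, \cite{Z}, \cite{C-L}). Let $W$ be a compact oriented Riemannian manifold of dimension at most seven whose boundary is the disjoint union of two nonempty closed hypersurfaces $\p_-W$ and $\p_+W$. Let $h$ be smooth in the interior, with $h\to+\infty$ at $\p_-W$ and $h\to-\infty$ at $\p_+W$. The theorem gives a region that contains a neighborhood of $\p_-W$, avoids a neighborhood of $\p_+W$, and has smooth interior boundary $\Sig$. With respect to the outward normal $\nu$, the mean curvature of $\Sig$ is $h$, and
\begin{equation}\label{eq:stable}
\int_\Sig|\n f|^2\geq\int_\Sig\big(|A|^2+\Ric(\nu,\nu)+\nu(h)\big)f^2\qquad\text{for all }f\in C^\infty(\Sig).
\end{equation}
Here $A(v,w)=(\n_v\nu,w)$ and $H=\operatorname{tr}A$.

Apply this to each component of $\{t_0\leq\rho\leq t_1\}$ that meets both levels. Let $\Omega$ be the union of the resulting regions, the components that meet only the level $t_0$, and $\{\rho\leq t_0\}$.

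Suppose that some component $\Sig_1$ of $\p\Omega$ carries classes $\xi,\zeta\in H^1(\Sig_1;\R)$ with $\xi\cup\zeta\neq0$. By bilinearity we may take $\xi$ and $\zeta$ to be integral. We will construct closed hypersurfaces
\[
\Sig_3\subset\Sig_2\subset\Sig_1\subset M,
\]
each in the next, and reach a contradiction on $\Sig_3$. We write $e_i$, $A_i$ and $H_i$ for the unit normal, second fundamental form and mean curvature of $\Sig_i$ in the next manifold of the chain. We write $\n_i$, $\Delta_i$ and $\Ric_i$ for the gradient, Laplacian and Ricci tensor of $\Sig_i$.

Two standard formulas will be used. A two-sided hypersurface $\Sig$ that minimizes the weighted area $\int e^{\varphi}$ satisfies $H=-\nu(\varphi)$ and
\begin{equation}\label{eq:wstable}
\int_\Sig e^\varphi|\n f|^2\geq\int_\Sig e^\varphi\big(|A|^2+\Ric(\nu,\nu)-\n^2\varphi(\nu,\nu)\big)f^2 .
\end{equation}
For any function $\varphi$ on the ambient manifold,
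\begin{equation}\label{eq:lap}
\Delta\varphi=\Delta_\Sig\varphi+\n^2\varphi(\nu,\nu)+H\nu(\varphi).
\end{equation}

Let $e^\varphi$ be the positive first eigenfunction of the stability operator \eqref{eq:stable} on $\Sig_1$. Then
\begin{equation}\label{eq:one}
\Delta_1\varphi+|\n_1\varphi|^2\leq-|A_1|^2-\Ric(e_1,e_1)+|\n h| .
\end{equation}
Minimize $\int e^\varphi$ in the integral homology class of $\Sig_1$ dual to $\xi$. The weighted area is the area of a conformal metric, and $\dim\Sig_1\leq5$. So the minimizer is a sum of smooth closed oriented hypersurfaces with multiplicities \cite{Fe}. Since $\xi\cup\zeta\neq0$, Poincar\'e duality shows that $\zeta$ restricts to a nonzero real class on one of these components. Call it $\Sig_2$.

Let $e^\psi$ be the positive first eigenfunction of the operator in \eqref{eq:wstable} on $\Sig_2$. Then
\begin{equation}\label{eq:two}
\Delta_2\psi+|\n_2\psi|^2+(\n_2\varphi,\n_2\psi)\leq-|A_2|^2-\Ric_1(e_2,e_2)+\n_1^2\varphi(e_2,e_2).
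\end{equation}
By \eqref{eq:lap} and $H_2=-e_2(\varphi)$, the left side of \eqref{eq:one} equals
\[
\Delta_2\varphi+\n_1^2\varphi(e_2,e_2)+|\n_2\varphi|^2
\]
along $\Sig_2$. Add \eqref{eq:one} and \eqref{eq:two}, put $u=\varphi+\psi$, and use $|v|^2+|w|^2+(v,w)\geq\frac34|v+w|^2$. The Hessian terms cancel, and on $\Sig_2$ we obtain
\begin{equation}\label{eq:three}
-\Delta_2u\geq\frac34|\n_2u|^2+|A_1|^2+|A_2|^2+\Ric(e_1,e_1)+\Ric_1(e_2,e_2)-|\n h| .
\end{equation}

Next minimize $\int e^{au}$ in the homology class of $\Sig_2$ dual to $\zeta$. This class is nonzero, so the minimizer has a component $\Sig_3$, of dimension $q$. With $u_3=e_3(u)$ we have $H_3=-au_3$. Therefore $|A_3|^2\geq a^2u_3^2/q$, and \eqref{eq:lap} gives
\[
\n_2^2u(e_3,e_3)=\Delta_2u-\Delta_3u+au_3^2 .
\]
Take $f=e^{-au/2}$ in \eqref{eq:wstable}. The integral of $\Delta_3u$ vanishes, so
\[
0\geq\int_{\Sig_3}\Ric_2(e_3,e_3)-a\Delta_2u-a^2\Big(1-\frac1q\Big)u_3^2-\frac{a^2}{4}|\n_3u|^2 .
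\]
Insert \eqref{eq:three} and write $|\n_2u|^2=u_3^2+|\n_3u|^2$. The coefficient of $u_3^2$ is $\frac34a-a^2(1-\frac1q)$, which equals $\frac34$, $\frac14$, $0$ for $q=1,2,3$. The coefficient of $|\n_3u|^2$ is $\frac34a-\frac14a^2>0$. Dropping these terms leaves
\begin{equation}\label{eq:four}
0\geq\int_{\Sig_3}E-a|\n h|,
\end{equation}
where
\[
E=a\Ric(e_1,e_1)+a\Ric_1(e_2,e_2)+\Ric_2(e_3,e_3)+a|A_1|^2+a|A_2|^2 .
\]

At a point of $\Sig_3$, complete $e_1,e_2,e_3$ to an orthonormal basis of $TM$. Let $b_{ik}$ and $b'_{ik}$ be the components of $A_1$ and $A_2$. The Gauss equations give
\begin{align*}
\Ric_1(e_2,e_2)&=\sum_{k\geq3}\big(K_{2k}+b_{22}b_{kk}-b_{2k}^2\big),\\
\Ric_2(e_3,e_3)&=\sum_j\big(K_{3j}+b_{33}b_{jj}-b_{3j}^2+b'_{33}b'_{jj}-(b'_{3j})^2\big).
\end{align*}
The curvature terms in $E$ add up to $\mathcal C$. Each off-diagonal square occurs twice in $|A_1|^2$ or $|A_2|^2$, so the negative squares above are absorbed. Put
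\[
x=b_{22},\quad y=b_{33},\quad s=\sum_jb_{jj},\quad y'=b'_{33},\quad s'=\sum_jb'_{jj}.
\]
By the Cauchy--Schwarz inequality,
\[
E\geq\mathcal C+\Big[a\Big(x^2+y^2+\frac{s^2}q\Big)+ax(y+s)+ys\Big]+\Big[a\Big(y'^2+\frac{s'^2}{q}\Big)+y's'\Big].
\]
The last bracket is nonnegative because $4a^2\geq q$. Also $x+y+s=H_1=h$. So Lemma \ref{lem:weights} gives $E\geq\frac32\sigma+ch^2$. By \eqref{eq:h} the integrand in \eqref{eq:four} is positive. This is a contradiction.
\end{proof}

Now let $M$ be as in Theorem \ref{thm:group}. Real cohomology injects into that of a double cover, so in proving the first assertion we may assume that $M$ is oriented. If $M$ is compact, then $H^2(M;\R)=0$ by Theorem \ref{thm:cons}(i). Suppose that $M$ is noncompact. Let $\xi,\zeta$ be closed one-forms and let $Z$ be a smooth two-cycle.

Choose $\Omega$ as in Theorem \ref{thm:exhaust}, with $Z$ in its interior. The form $\xi\wedge\zeta$ is exact on $\p\Omega$, and hence on a collar of $\p\Omega$. So there is a one-form $\gamma$ on $\Omega$ such that $\omega=\xi\wedge\zeta-d\gamma$ vanishes near $\p\Omega$. Extended by zero, $\omega$ is a closed compactly supported two-form on $M$. It is exact by Theorem \ref{thm:cons}(i). Therefore
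\[
\int_Z\xi\wedge\zeta=\int_Z\omega=0 .
\]
Since $Z$ was arbitrary, the cup product of $[\xi]$ and $[\zeta]$ is zero.

Finally, suppose that a subgroup $G\subset\pi_1(M)$ is isomorphic to $\pi_1(S)$, where $S$ is a closed orientable surface of genus $g\geq1$. The covering space $M_G$ with fundamental group $G$ is complete and has uniformly positive isotropic curvature. Since $S$ is aspherical, there are maps $\iota:S\to M_G$ and $F:M_G\to S$ inducing inverse isomorphisms of fundamental groups, and $F\circ\iota$ is homotopic to the identity. So $F^*$ is injective on cohomology. There are classes $\xi,\zeta\in H^1(S;\R)$ with $\xi\cup\zeta\neq0$, and then $F^*\xi\cup F^*\zeta\neq0$. This contradicts the first assertion, applied to $M_G$, and proves Theorem \ref{thm:group}.

\begin{rem}
For $n=4$ the example \eqref{eq:example} has $H^2(M;\R)\neq0$. So Theorem \ref{thm:cons}(i) needs an integrability hypothesis, and the vanishing of cup products in Theorem \ref{thm:group} cannot be strengthened to the vanishing of $H^2$.
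\end{rem}

\begin{rem}
The restriction $n\leq6$ is used only in Theorem \ref{thm:exhaust}. The coefficient of $u_3^2$ there is nonnegative only if $a(1-\frac1q)\leq\frac34$, while the form in Lemma \ref{lem:weights}(ii) must be positive definite. For $n=6$ both conditions hold when $1<a\leq\frac98$, so the usual weight $a=1$ just fails. For $n\geq7$ no value of $a$ satisfies both. An extension of Theorem \ref{thm:exhaust} to a higher dimension would give Theorem \ref{thm:group} in that dimension, since Theorem \ref{thm:gap} holds for all $n\geq4$.
\end{rem}

\begin{thebibliography}{B-H-J}

\bibitem[B-H-J]{B-H-J} S. Brendle, S. Hirsch and F. Johne, \emph{A generalization of Geroch's conjecture}, Comm. Pure Appl. Math. 77 (2024), 441--456.

\bibitem[B-T]{B-T} S. Brendle and R. Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.

\bibitem[C-L]{C-L} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

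\bibitem[C-W]{C-W} T.-K. A. Chow and Y. Wang, \emph{Rigidity and flexibility under positive isotropic curvature}, arXiv:2609.11702.

\bibitem[C-Z]{C-Z} T.-K. A. Chow and J. Zhu, \emph{Bandwidth and focal radius with positive isotropic curvature}, arXiv:2405.20129.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[F]{F} A. Fraser, \emph{Fundamental groups of manifolds with positive isotropic curvature}, Ann. of Math. 158 (2003), 345--354.

\bibitem[F-W]{F-W} A. Fraser and J. Wolfson, \emph{The fundamental group of manifolds of positive isotropic curvature and surface groups}, Duke Math. J. 133 (2006), 325--334.

\bibitem[G1]{G1} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in Functional Analysis on the Eve of the 21st Century, Vol. II, Birkh\"auser, 1996, 1--213.

\bibitem[G2]{G2} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

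\bibitem[H1]{H1} H. Huang, \emph{Complete 4-manifolds with uniformly positive isotropic curvature}, arXiv:0912.5405.

\bibitem[H2]{H2} H. Huang, \emph{Open manifolds with uniformly positive isotropic curvature}, arXiv:2311.15825.

\bibitem[L-W]{L-W} C. Li and Y. Wang, \emph{Holomorphicity and sharp systolic estimates for stable minimal surfaces}, arXiv:2611.41897.

\bibitem[M-M]{M-M} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem[M-W]{M-W} M. Micallef and M. Wang, \emph{Metrics with nonnegative isotropic curvature}, Duke Math. J. 72 (1993), 649--672.

\bibitem[S-Y]{S-Y} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem[S]{S} W. Seaman, \emph{On manifolds with nonnegative curvature on totally isotropic 2-planes}, Trans. Amer. Math. Soc. 338 (1993), 843--855.

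\bibitem[Z]{Z} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

\end{thebibliography}

\end{document}
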